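# The Clifton–Huang conjecture is false: almost $k$-covers of the cube with $n+O(k\log k)$ hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,k)$ be the least number of affine hyperplanes that avoid the origin and cover every other vertex of $\{0,1\}^n$ at least $k$ times. Clifton and Huang conjectured that $f(n,k)=n+\binom k2$ for fixed $k$ and large $n$. We prove that $f(n,k)\le n+O(k\log k)$ for every $n$. This disproves the conjecture for all large $k$, and the order $k\log k$ is optimal for a bound valid for all $n$. The result extends to grids over every field of characteristic other than $2$. The pairing that describes the duals of multiplicity codes shows that the conjecture is true for covers of bounded "depth", and it constrains the gate from which we build a deep counterexample.

## 1. Introduction

Let $\mathbb F$ be a field and $S\subseteq\mathbb F$ a finite set containing $0$ and $1$. An *almost $k$-cover* of $S^n$ is a multiset of affine hyperplanes of $\mathbb F^n$ that avoid $0$ and cover every other point of $S^n$ at least $k$ times. Let $f_S(n,k)$ be its minimum size. Write $f(n,k)$ when $\mathbb F=\mathbb R$ and $S=\{0,1\}$.

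### Previous results

Alon and Füredi [1] proved $f(n,1)=n$. Clifton and Huang [6] observed that the hyperplanes $x_i=1$, together with $k-j$ copies of $\sum x_i=j$ for $1\le j<k$, give
$$f(n,k)\le n+\binom k2 .$$
They proved equality for $k\le3$ and $n\ge2$, and made the following conjecture.

**Conjecture** [6, Conjecture 4.1]. For every fixed $k$ and all sufficiently large $n$, $f(n,k)=n+\binom k2$.

Alon proved it for covers that contain all $n$ hyperplanes $x_i=1$ (see [6, Section 4]). Clifton and Huang also solved the fractional problem [6, Theorem 1.2], which gives
$$f(n,k)\ge k\Big(1+\frac12+\dots+\frac1n\Big).\tag{1}$$

The best lower bound for large $n$ is $n+2k-3$, due to Sauermann and Wigderson [13]. They showed that it is exact for the corresponding problem about polynomials. Huang, Wang and Wang [7] extended it to $n\ge k-1$ and to integer grids, and Menezes [10] solved the polynomial problem for $n\geq k-1$ in every characteristic. To our knowledge, $n+\binom k2$ has remained the best upper bound for fixed $k$ and large $n$.

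For general grids, $f_S(n,k)\ge(|S|-1)(n+k-1)$. This is due to Bruen [4] for $S=\mathbb F_q$ and to Ball and Serra [2] in general. Over $\mathbb F_2$, Bishnoi, Boyadzhiyska, Das and Mészáros [3, Section 3.3] proved
$$f_{\mathbb F_2}(n,k)\ge n+\Big\lfloor\frac{k-1}2\Big\rfloor\log_2\frac{2n}{k-1}.\tag{2}$$

### New results

**Theorem 1.** There is an absolute constant $C$ such that
$$f(n,k)\le n+Ck\log k\qquad\text{for all } n\ge1,\ k\ge2 .$$
In particular, the Clifton–Huang conjecture is false for every sufficiently large $k$.

Taking $n=k$ in (1) shows that the order of the error term cannot be improved uniformly in $n$:
$$\max_{n\ge1}\big(f(n,k)-n\big)=\Theta(k\log k).$$

Theorem 1 is a special case of the following.

**Theorem 2.** For every $s\ge2$ there is a constant $C_s$ with the following property. If $\operatorname{char}\mathbb F\ne2$ and $\{0,1\}\subseteq S\subseteq\mathbb F$ with $|S|=s$, then
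$$f_S(n,k)\le(s-1)n+C_s\,k\log k\qquad\text{for all } n\ge1,\ k\ge2 .$$

Thus for odd $q$, Bruen's bound is correct up to an additive term independent of the dimension. By (2), the assumption on the characteristic cannot be removed.

We also extend Alon's result, which shows what a counterexample must avoid. Programs and their depth are defined in Section 2.

**Theorem 3.** Fix $k\ge 2$, $m\ge0$ and $d\ge1$, and let $n$ be sufficiently large. An almost $k$-cover of $\{0,1\}^n\subset\mathbb R^n$ has at least $n+\binom k2$ members if either

* (a) it contains at least $n-m$ of the hyperplanes $x_i=1$, or
* (b) it contains the hyperplanes of a program of depth at most $d$.

### Method

Camps Moreno, Fidalgo-Díaz, López, Martínez-Peñas, Ruano and San-José [5] compute the duals of multiplicity codes by passing to a box of derivatives and taking the top coefficient of the Hermite interpolant. We use this pairing to prove Theorem 3 and to constrain our basic gate. The proof of Theorem 2 is combinatorial.

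We read the hyperplane $x_u+L_u(x_1,\dots,x_{u-1})=1$ as the event that $x_u$ disobeys the instruction $x_u\leftarrow L_u$. A point on fewer than $k$ such hyperplanes is a run of a program with fewer than $k$ faults. We build arbitrarily long programs in which every nonzero run of this kind leaves a trace in the last $k^{O(1)}$ variables. Then $O(k\log k)$ further hyperplanes detect that trace.

The construction also borrows two ideas from computer science: compaction by expanders (Pippenger [12]) and error detection by unique neighbours (Sipser and Spielman [14]).

## 2. Programs and the dual pairing

### 2.1 Programs

A *program* is a list of variables $x_1,\dots,x_n$ with instructions $x_u\leftarrow L_u$. Here $L_u$ is a homogeneous linear form in $x_1,\dots,x_{u-1}$, possibly zero. The program has *depth at most $d$* if its variables split into $d$ ordered layers such that each $L_u$ involves only earlier layers.

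To the variable $x_u$ we attach the $s-1$ hyperplanes
$$x_u+L_u=1,\qquad x_u=a\quad(a\in S\setminus\{0,1\}).$$
None contains the origin. The variable is *faulty* at a point $x\in S^n$ if one of its hyperplanes contains $x$. We will constantly use the following consequence of the definition.

> If $x_u$ is not faulty, then $x_u\in\{0,1\}$. If moreover $L_u(x)\in\{0,1\}$, then $x_u=L_u(x)$.

**Lemma 4.** Suppose there are programs with arbitrarily many variables, each equipped with at most $c$ *extra* hyperplanes avoiding the origin, such that every nonzero grid point with fewer than $k$ faults lies on at least $k$ extra hyperplanes. Then $f_S(n,k)\le(s-1)n+c$ for every $n$.

*Proof.* Take such a program with $n'\ge n$ variables. Its hyperplanes and the extra hyperplanes form an almost $k$-cover of $S^{n'}$. Restrict to the subspace on which the first $n'-n$ variables vanish. The hyperplanes attached to those variables miss this subspace. Each remaining hyperplane either misses it or meets it in a hyperplane avoiding the origin. ∎

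### 2.2 The pairing

The next lemma is the argument of [5, Section 5.3], with multiplicities allowed to vary from point to point. See also Kós and Rónyai [9]. We write $P^{(\nu)}$ for Hasse derivatives.

**Lemma 5.** Let $S_1,\dots,S_N\subseteq\mathbb F$ be finite and nonempty. Give each $a\in S_i$ a multiplicity $r_i(a)\ge1$, and put $d_i=\sum_a r_i(a)$. There are constants $\lambda_{a,\nu}$, indexed by $a\in\prod S_i$ and $0\le\nu_i<r_i(a_i)$, such that
$$\sum_{a,\nu}\lambda_{a,\nu}P^{(\nu)}(a)=0\qquad\text{whenever }\deg P<\sum_i(d_i-1).$$
Moreover, $\lambda_{a,\nu}\neq0$ if $\nu_i=r_i(a_i)-1$ for all $i$.

*Proof.* Reduce $P$ modulo the polynomials $G_i=\prod_{a\in S_i}(x_i-a)^{r_i(a)}$. This neither raises its degree nor changes the listed derivatives. By Hermite interpolation in each variable, the remainder equals $\sum P^{(\nu)}(a)h_{a,\nu}$, where the $h_{a,\nu}$ form the Hermite basis.

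Let $\lambda_{a,\nu}$ be the coefficient of $\prod x_i^{d_i-1}$ in $h_{a,\nu}$. The same coefficient of the remainder is zero because its degree is too small. Finally, if $\nu_i=r_i(a_i)-1$ for all $i$, then $h_{a,\nu}$ is a nonzero multiple of $\prod_i G_i/(x_i-a_i)$. ∎

### 2.3 Proof of Theorem 3

(a) We combine Lemma 5 with a Ramsey argument like Alon's. Suppose the cover has fewer than $n+\binom k2$ members and contains $x_i=1$ for all $i\in X$, where $|X|=n-m$. Remove one copy of each of these hyperplanes. The remaining multiset $\mathcal H$ has fewer than $m+\binom k2$ members.

Write vertices as $(\mathbf 1_U,y)$, with $U\subseteq X$ and $y\in\{0,1\}^m$. A nonzero vertex lies on at least $k-|U|$ members of $\mathcal H$.

Colour each $U$ with $|U|<k$ by the set of pairs $(H,y)$ such that $(\mathbf 1_U,y)\in H\in\mathcal H$. The number of colours is bounded in terms of $k$ and $m$. If $n\ge n_0(k,m)$, Ramsey's theorem gives a set $W\subseteq X$ of size $k$ such that the colour of a proper subset of $W$ depends only on its size.

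Write $H\in\mathcal H$ as $a\cdot x+b_H\cdot y=1$. Suppose $H$ contains some $(\mathbf 1_U,y)$ with $\varnothing\ne U\subsetneq W$. Then all subsets of $W$ of size $|U|$ have the same $a$-sum, so $a$ is constant on $W$. Call this constant $\alpha_H$. For all other $H$, put $\alpha_H=0$. The polynomial
$$Q(t,y)=\prod_{H\in\mathcal H}(1-\alpha_Ht-b_H\cdot y)$$
has $Q(0,0)=1$. It vanishes to order at least $k-j$ at every other point $(j,y)$ of $\{0,\dots,k-1\}\times\{0,1\}^m$.

Apply Lemma 5 to this grid. In the first coordinate use multiplicity $1$ at $0$ and $k-j$ at $j\ge1$. In the other coordinates use multiplicity $1$. Exactly one term of the sum is nonzero, namely the term at the origin. Hence $\deg Q\ge\binom k2+m>|\mathcal H|$, a contradiction.

(b) We may assume that $n_0(k,m)$ is nondecreasing in $m$. Let $m_j$ be the number of variables in the layers after the $j$th, so that $m_0=n$ and $m_d=0$. If $m_{j-1}<n_0(k,m_j)$ for every $j$, then $n$ is bounded in terms of $k$ and $d$. So for large $n$ some $j$ has $m_{j-1}\ge n_0(k,m_j)$.

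Set the variables of the layers before the $j$th to zero. Their $n-m_{j-1}$ hyperplanes disappear, and the hyperplanes of layer $j$ become $x_u=1$. By (a), at least $m_{j-1}+\binom k2$ hyperplanes remain. ∎

### 2.4 A constraint on the gate

This subsection is motivation and is not needed for the proofs.

By Theorem 3, we need a long program that carries information forward. We would like it to count, using a half adder. The pairing restricts what form such an adder can take.

Consider $N$ Boolean program variables whose instructions also depend linearly on inputs $\xi$. Put
$$w_\xi(x)=(-1)^{|x|}\prod_u(1-x_u-L_u).$$
These signed weights are supported on the fault-free runs. They sum to $1$, as one sees by summing out the variables from last to first. The alternating sum over the cube is the simplest case of Lemma 5, and it kills every term of degree less than $N$ in $x$. Therefore the mean $\sum_xw_\xi(x)\,x$ is an *affine* function of $\xi$.

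So no deterministic half adder exists. More precisely, suppose the input $(0,0)$ gives the output $(0,0,0)$, and both $(1,0)$ and $(0,1)$ give $(1,0,0)$. Then the possible outputs on $(1,1)$ must have signed mean $(2,0,0)$. The identity
$$(2,0,0)=(1,1,0)+(1,0,1)-(0,1,1)$$
shows that this is compatible with conserving the number of ones. The gate below has exactly these three outputs on $(1,1)$.

## 3. Gates and networks

From now on, fix $\mathbb F,S,k$ as in Theorem 2. Implied constants depend only on $s$.

A *wire* is a variable or the constant $0$. At a given grid point, a wire *carries a token* if its value is nonzero. The constant $0$ is never faulty.

A *gate* with input wires $p_0,q_0$ consists of $2k+3$ new variables:
$$p_j\leftarrow p_{j-1},\qquad q_j\leftarrow q_{j-1}\qquad(1\le j\le k),$$
$$y\leftarrow z,\qquad c\leftarrow\frac{z-y}2,\qquad c'\leftarrow z-y-c,$$
where $z$ abbreviates $p_k+q_k$. Its *outputs* are $y,c,c'$. Its *checks* are the $2k+1$ linear forms
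$$p_j-p_{j-1},\qquad q_j-q_{j-1},\qquad z-y-c-c' .$$
The gate is *bad* at a point if one of its inputs or variables is faulty. Otherwise it is *good*.

**Lemma 6.**

* (a) At a good gate all checks vanish, and the outputs carry as many tokens as the inputs. Moreover, $c=c'=0$ unless both inputs carry tokens.
* (b) Suppose the point has fewer than $k$ faults. If the checks and outputs of a gate vanish, then so do all its variables and both its inputs.

*Proof.* (a) We have $p_0=\dots=p_k\in\{0,1\}$, and likewise for $q$. If $z\in\{0,1\}$, then $(y,c,c')=(z,0,0)$. If $z=2$ and $y=0$, then $c=1$ and $c'=1$. If $z=2$ and $y=1$, then $c\in\{0,1\}$ and $c'=1-c$.

(b) The checks give $p_0=\dots=p_k$. At least one of $p_1,\dots,p_k$ is not faulty, so the common value lies in $\{0,1\}$. The same holds for $q$. The last check gives $p_k+q_k=0$. Since the characteristic is not $2$, both values are zero. ∎

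A *network* starts from a list of input wires and adds gates one at a time. Each gate takes two wires. Each of these is the constant $0$, an unused input of the network, or an unused output of an earlier gate.

At the end, each unused wire is declared either an *output* or *discarded*. The *checks of the network* are the checks of its gates together with its discarded wires.

A bad gate destroys at most two tokens and creates at most three. Lemma 6(a) therefore gives the following rule.

> **Conservation.** Suppose the inputs of a network carry $w$ tokens and the network has $\beta$ bad gates. At every moment of its construction, the unused wires, including those to be discarded, carry between $w-2\beta$ and $w+3\beta$ tokens.

Each variable belongs to at most one gate and is an input of at most one gate. So at a point with $\varphi$ faults,
$$\beta\le2\varphi,\qquad\text{and at most }4\varphi\text{ gate checks are nonzero.}\tag{3}$$
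For the second claim, a nonzero check $p_j-p_{j-1}$ or $q_j-q_{j-1}$ involves a faulty variable, and each variable occurs in at most two such checks. The remaining check of a gate can be nonzero only if the gate is bad.

## 4. Two standard probabilistic lemmas

The first lemma is the usual expansion property of random graphs, going back to Pinsker [11].

**Lemma 7.** Let $D\ge3$, $r$ and $m$ be positive integers with $D\mid rm$. There is a bipartite multigraph with $rm/D$ left vertices of degree $D$ and $m$ right vertices of degree $r$ in which every set $V$ of at most $m/(20D^3r)$ left vertices satisfies the following.

* (a) For every set $V'$ of right vertices, at most $2|V|+|V'|$ edges join $V$ to $V'$.
* (b) At least $(D-4)|V|$ right vertices are joined to $V$ by exactly one edge.

*Proof.* Match the left and right half-edges uniformly at random. Fix $V$ of size $h$ and expose its $Dh$ edges one at a time. Each lands on a previously visited right vertex with conditional probability at most $Dh/m$. If $|N(V)|<(D-2)h$, this happens at least $2h$ times. So the probability that some $V$ of size $h$ has $|N(V)|<(D-2)h$ is at most
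$$\binom{rm/D}{h}\binom{Dh}{2h}\Big(\frac{Dh}m\Big)^{2h}\le\Big(\frac{\mathrm e^3D^3rh}{4m}\Big)^h\le3^{-h}.$$
These bounds sum to less than $1$. Fix a graph in which $|N(V)|\ge(D-2)|V|$ for all the sets in question.

At least $|N(V)|-|V'|$ of the $D|V|$ edges at $V$ end outside $V'$, which gives (a). If $u$ right vertices receive exactly one edge from $V$, then $D|V|\ge u+2(|N(V)|-u)$, which gives (b). ∎

The second lemma is a selective-family construction in the style of Komlós and Greenberg [8].

**Lemma 8.** For $R\ge2$ there is a multiset $\mathcal U$ of $O(k\log k+k\log R)$ subsets of $[R]$ such that every $W\subseteq[R]$ with $1\le|W|\le73k$ meets at least $k$ members of $\mathcal U$ in exactly one element.

*Proof.* For each $h\in\{1,2,4,\dots\}$ with $h<146k$, take $\lceil64(k+h\ln R)\rceil$ independent random sets. Each contains each element independently with probability $p=1/(2h)$.

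If $h/2<|W|\le h$, such a set meets $W$ exactly once with probability $|W|p(1-p)^{|W|-1}\ge1/8$. The expected number of successes is thus $\mu\ge8(k+h\ln R)$. By Chernoff's bound, there are fewer than $k$ successes with probability at most $\mathrm e^{-\mu/8}\le\mathrm e^{-k}R^{-h}$.

There are at most $R^h$ such sets $W$, so some choice works for all of them. Summing the sizes over $h$ gives the bound. ∎

## 5. Compacting tokens in the presence of faults

**Proposition 9.** Let $\Lambda=2^{150}$. For every $K\in\{\frac12,1,2,4,\dots\}$ and every $N\ge1$ there is a network, called a *$K$-compactor*, with $N$ inputs, $\Lambda K$ outputs and $O(NkK^{24})$ checks, that has the following property. At any grid point where its inputs carry at most $K$ tokens, it discards at most $31\beta$ tokens, where $\beta$ is its number of bad gates.

*Proof.* Put $b=2^{24}$.

**Cells.** We first define networks $C_\tau$ with $b$ inputs, whose outputs are divided into *kept* wires and *overflow* wires. The network $C_0$ has no gates, and all its inputs are overflow wires.

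For $\tau\ge1$, form a chain of $b$ gates. The $j$th gate takes the $j$th input and the $y$-output of the previous gate (the constant $0$ when $j=1$). Keep the last $y$-output. Apply one copy of $C_{\tau-1}$ to the $b$ wires $c$, and another to the $b$ wires $c'$. Then $C_\tau$ has $2^\tau-1$ kept wires and $2^\tau b$ overflow wires.

If all gates are good and at most $\tau$ tokens enter $C_\tau$, then no overflow wire carries a token. This is clear for $\tau=0$. For $\tau\ge1$, a gate of the chain puts tokens on $c$ or $c'$ only when it receives an input token other than the first. So each copy of $C_{\tau-1}$ receives at most $\tau-1$ tokens, and induction applies.

A *cell* is a copy of $C_{11}$. It has $D=2^{11}b$ overflow wires. We have shown:

> A cell with a token on an overflow wire either contains a bad gate or receives at least $12$ tokens.

**Construction.** We use induction on $K$. The $\frac12$-compactor discards all its inputs and outputs zero wires. It has the required property, since at most $\frac12$ tokens means none.

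Let $K\ge1$. Split the inputs into blocks of $\Lambda K$ wires, padding with zeros. We maintain a *store* of $\Lambda K$ wires, initially all zero. For each block in turn, perform the following *stage*.

1. Feed the store and the block into a first layer of $2\Lambda K/b$ cells.
2. Feed their overflow wires into a second layer of $m=2^{12}\Lambda K/b$ cells. Wire the two layers by the graph of Lemma 7, with left degree $D$ and right degree $b$. Since $m/(20D^3b)\ge K$, the lemma applies to all sets of at most $K$ first-layer cells.
3. Feed the $2^{23}\Lambda K$ overflow wires of the second layer into a $(K/2)$-compactor.
4. Form the new store from the $\Lambda K/2$ outputs of this compactor and the kept wires of both layers, padding with zeros.

Step 4 is possible because the number of kept wires is
$$(2^{11}-1)(2^{11}+1)\,\frac{2\Lambda K}{b}<\frac{\Lambda K}2 .$$
The final store is the output of the compactor.

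**Size.** Let $a(K)$ be the number of gates and discarded wires in one stage. Then $a(1)=O(1)$ and $a(K)\le O(K)+2^{24}a(K/2)$, so $a(K)=O(K^{24})$. There are at most $N$ stages, and each gate has $2k+1$ checks.

**Discarded tokens.** Suppose at most $K$ tokens enter. If $\beta\ge K/28$, then by conservation at most $K+3\beta\le31\beta$ tokens are discarded.

Now suppose $\beta<K/28$, and consider one stage. Let $V_1$ and $V_2$ be the sets of cells in its two layers that have a token on an overflow wire. By conservation, each layer receives at most $K+3\beta$ tokens. Hence
$$|V_1|,|V_2|\le\frac{K+3\beta}{12}+\beta\le K .$$

Every token entering a cell of $V_2$ comes along an edge from $V_1$. By Lemma 7(a), and conservation applied to the cells of $V_2$, the $(K/2)$-compactor of this stage receives at most
$$2|V_1|+|V_2|+3\beta\le\frac K4+7\beta<\frac K2$$
tokens. So the induction hypothesis applies in every stage.

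All discarding happens inside these $(K/2)$-compactors, and their sets of gates are disjoint. Adding their bounds gives at most $31\beta$. ∎

## 6. Proof of Theorem 2

### 6.1 Parameters

At any grid point, every check and every wire takes a value in the set
$$E=S+S-S-S-S .$$
Put $\eta=|E|\le s^5$, and choose:

* $I$, the least integer with $2^I\ge70k$, so that $2^I<140k$;
* $K_0$, the least power of two with $K_0\ge800\eta k$;
* $K_1$, the least power of two with $K_1\ge66kK_0$.

The program has *lanes* $i=0,\dots,I$ and *rounds* $t=1,\dots,T+1$, where $T\ge1$ is arbitrary. In each round $t\le T$, lane $i$ will contain one $K_1$-compactor with
$$\Lambda K_1+2^i(\eta-1)m$$
inputs, for an integer $m\ge1$ that we now choose.

By Proposition 9, such a round has at most $\rho m$ checks, where $\rho=k^{O(1)}$ is an integer *independent of $m$*. Put
$$r=5\rho,\qquad m=20\cdot5^3\cdot r\cdot66k .$$
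Let $\Gamma$ be the graph of Lemma 7 with $D=5$ and these values of $r$ and $m$. It has $\rho m$ left vertices, and the lemma applies to all sets of at most $66k$ of them. None of these parameters depends on $T$.

### 6.2 The program

Once round $t$ has been built, assign its checks to distinct left vertices of $\Gamma$. Assign the zero form to any remaining left vertices. For a right vertex $v$, let $\sigma_{t,v}$ be the sum, over the edges at $v$, of the forms at their left ends. Put $\sigma_{0,v}=0$.

**Round $t\le T$.** In lane $i$, for each right vertex $v$ and each $\alpha\in E\setminus\{0\}$, create $2^i$ new variables, called *sources*. Each has the instruction
$$x_u\leftarrow\sigma_{t-1,v}/\alpha .$$
Feed these sources into a $K_1$-compactor, together with the $\Lambda K_1$ outputs of lane $i$ from round $t-1$. When $t=1$, use zero wires in place of those outputs.

**Round $T+1$.** In each lane, feed the outputs from round $T$ into a $K_0$-compactor. There are no new sources. The outputs of this round are called *terminals*.

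List the variables round by round, with the sources first in each round. This is a program, and its number of variables tends to infinity with $T$. Each lane is a network whose inputs are its sources and whose outputs are its terminals. The same is true of the union of all lanes.

### 6.3 The extra hyperplanes

Let $\psi_1,\dots,\psi_R$ list the terminals and the checks of rounds $T$ and $T+1$. Then $R=k^{O(1)}$. Take $\mathcal U$ from Lemma 8. The extra hyperplanes are:

* **(A)** $w=1$, for every terminal $w$;
* **(B)** $\sum_{\ell\in U}\psi_\ell=\alpha$, for every $U\in\mathcal U$ and $\alpha\in E\setminus\{0\}$.

We omit any equation whose left side is the zero form. All these hyperplanes avoid the origin. Their number is at most
$$(I+1)\Lambda K_0+\eta|\mathcal U|=O(k\log k),$$
independently of $T$.

### 6.4 Verification

Fix a nonzero grid point $x$ with $\varphi<k$ faults. By Lemma 4, it suffices to show that $x$ lies on at least $k$ extra hyperplanes.

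Let $\beta\le2\varphi$ be the total number of bad gates. Let $j_t$ be the number of nonzero checks in round $t$, and put
$$J_t=j_1+\dots+j_{t-1}.$$
Call a $K$-compactor *overloaded* if it receives more than $K$ tokens. We apply this term only to the compactors named in Section 6.2.

**Step 1: the sources count the nonzero checks.** Suppose $t<T$ and $j_t\le66k$. At most $5j_t$ of the values $\sigma_{t,v}$ are nonzero. By Lemma 7(b), at least $j_t$ of these sums have exactly one nonzero summand, and therefore lie in $E\setminus\{0\}$.

So among the values $\sigma_{t,v}/\alpha$, at least $j_t$ equal $1$ and at most $5\eta j_t$ are nonzero. A source that is not faulty obeys an instruction of value $0$ or $1$.

Let $w_{i,t}$ be the number of tokens on the sources of lane $i$ in rounds $1,\dots,t$. We conclude that if $t\le T$ and $J_t\le66k$, then
$$2^iJ_t-\varphi\le w_{i,t}\le5\eta\,2^iJ_t+\varphi .\tag{4}$$

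**Step 2: no compactor in rounds $1,\dots,T$ is overloaded.** By (3) and Proposition 9, for every $t\le T+2$:
$$\text{if no compactor before round }t\text{ is overloaded, then }J_t\le4\varphi+31\beta\le66\varphi .\tag{5}$$
In that case, for $t\le T$, conservation and (4) show that the compactor of lane $i$ in round $t$ receives at most
$$w_{i,t}+3\beta\le5\eta\cdot140k\cdot66k+7k\le K_1$$
tokens. The claim follows by induction on $t$.

In particular, $J:=J_T$ satisfies $J\le66\varphi$, and (4) holds for $t=T$.

**Step 3: if $J\ge1$, then $x$ lies on at least $k$ hyperplanes of type (A).** Let $i\ge 0$ be least with $2^iJ\ge70k$. Then $i\le I$. Since $J<70k$, we have $i\ge1$, and hence $2^iJ<140k$.

By (4) and conservation, the last compactor of lane $i$ receives at most $700\eta k+7k\le K_0$ tokens. Thus no compactor in this lane is overloaded, and the lane discards at most $31\beta$ tokens in total.

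By (4) and conservation again, the terminals of lane $i$ carry at least
$$(70k-\varphi)-2\beta-31\beta\ge70k-67\varphi$$
tokens. A terminal whose value is outside $\{0,1\}$ is faulty. So at least $70k-68\varphi\ge k$ terminals equal $1$.

**Step 4: if $J=0$, then $x$ lies on at least $k$ hyperplanes of type (B).** Now every source has an instruction of value $0$. So the sources of all lanes together carry at most $\varphi$ tokens.

By conservation, each compactor of round $T+1$ receives at most $\varphi+3\beta\le7\varphi$ tokens, and so it is not overloaded. Likewise, at most $7\varphi$ terminals are nonzero. By (5) with $t=T+2$, at most $66\varphi$ checks are nonzero. Therefore
$$W=\{\ell:\psi_\ell(x)\ne0\}$$
has at most $73k$ elements.

We claim that $W\ne\varnothing$. Suppose otherwise. Since $J=0$, all terminals and all checks in all rounds then vanish. In particular, all discarded wires vanish.

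Go through the gates in reverse order. Each output of a gate is a terminal, a discarded wire, or an input of a later gate. By Lemma 6(b) and induction, the variables and inputs of every gate vanish. Every source is an input of a gate, so $x=0$. This contradicts the choice of $x$.

By Lemma 8, at least $k$ members $U\in\mathcal U$ meet $W$ in exactly one element. For each of them,
$$\sum_{\ell\in U}\psi_\ell(x)\in E\setminus\{0\},$$
so $x$ lies on one of the hyperplanes (B) belonging to $U$.

Steps 3 and 4 verify the hypothesis of Lemma 4 with $c=O(k\log k)$. This proves Theorem 2, and hence Theorem 1. ∎

## 7. What remains open

Our constant $C$ is very large, and we have not tried to reduce it. We do not know the least $k$ for which the conjecture fails. In particular, the case $k=4$ is not decided here.

We have determined the order of $\max_n(f(n,k)-n)$. For the eventual excess, Theorem 1 and [13] give
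$$2k-3\le\liminf_{n\to\infty}\big(f(n,k)-n\big)\le\limsup_{n\to\infty}\big(f(n,k)-n\big)\le Ck\log k .$$
The gap between these bounds is now a factor of order $\log k$, instead of order $k$.

Programs cannot close this gap. If a cover contains the hyperplanes of a program on all $n\ge k$ variables, restrict it to the last $k$ variables and apply (1). This shows that it has at least $n+k\ln k-k$ members.

## References

1. N. Alon and Z. Füredi, Covering the cube by affine hyperplanes, *European J. Combin.* 14 (1993), 79–83.
2. S. Ball and O. Serra, Punctured combinatorial Nullstellensätze, *Combinatorica* 29 (2009), 511–522.
3. A. Bishnoi, S. Boyadzhiyska, S. Das and T. Mészáros, Subspace coverings with multiplicities, *Combin. Probab. Comput.* (2023); arXiv:2101.11947.
4. A. A. Bruen, Polynomial multiplicities over finite fields and intersection sets, *J. Combin. Theory Ser. A* 60 (1992), 19–33.
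5. E. Camps Moreno, A. Fidalgo-Díaz, H. H. López, U. Martínez-Peñas, D. Ruano and R. San-José, Duals of multiplicity codes, arXiv:2505.14472 (2025).
6. A. Clifton and H. Huang, On almost $k$-covers of hypercubes, *Combinatorica* 40 (2020), 511–526; arXiv:1904.12885.
7. Z. Huang, M. Wang and S. Wang, Covering hypercube $mB^n$, arXiv:2603.14262 (2026).
8. J. Komlós and A. G. Greenberg, An asymptotically fast nonadaptive algorithm for conflict resolution in multiple-access channels, *IEEE Trans. Inform. Theory* 31 (1985), 302–306.
9. G. Kós and L. Rónyai, Alon's Nullstellensatz for multisets, *Combinatorica* 32 (2012), 589–605.
10. D. Menezes, Characteristic drops for high-order vanishing on the hypercube, arXiv:2609.19009 (2026).
11. M. S. Pinsker, On the complexity of a concentrator, *Proc. 7th International Teletraffic Congress* (1973).
12. N. Pippenger, Self-routing superconcentrators, *J. Comput. System Sci.* 52 (1996), 53–60.
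13. L. Sauermann and Y. Wigderson, Polynomials that vanish to high order on most of the hypercube, *J. London Math. Soc.* 106 (2022), 2379–2402.
14. M. Sipser and D. A. Spielman, Expander codes, *IEEE Trans. Inform. Theory* 42 (1996), 1710–1722.
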